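\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{MT}{Main Theorem}

\newcommand{\Aspace}{\mathcal{A}}
\newcommand{\Bspace}{\mathcal{B}}
\newcommand{\Wspace}{\mathcal{W}}
\newcommand{\Wtilde}{\widetilde{\mathcal{W}}}
\newcommand{\What}{\widehat{\mathcal{W}}}
\newcommand{\WhatF}{\widehat{\mathcal{W}}_{\mathrm{F}}}
\newcommand{\Whatwedge}{\widehat{\mathcal{W}}_\wedge}
\newcommand{\BF}{\mathrm{B}_{\bullet\rightarrow\mathrm{F}}}
\newcommand{\Legs}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Graded averaging and the Wheels power series]{Graded averaging, the sawtooth function, \\ and the Wheels power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kricker showed that the Wheeling operation on Jacobi diagrams is the restriction of a graded averaging map on Weil diagrams. We give a short, self-contained proof of his identity. The average is taken by placing the legs at independent uniform positions in an interval. The two kinds of fork that occur in the identity then combine into a single linear functional, which kills every term that has a leg of grade~1. The remaining terms are gluings of wheels, and the coefficient of a wheel is read off from the Fourier series of the sawtooth function.
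\end{abstract}
\maketitle

Kricker's combinatorial proof of the Wheeling theorem has two halves. The first \cite{K1} shows that a certain graded averaging construction is multiplicative. The second \cite{K2} identifies that construction with the Wheeling operation, by a long calculation with differential operators built from diagrams. This paper replaces the second half by a direct argument, which also shows why wheels are the only diagrams to survive.

\section{The identity, and the spaces and maps that it involves}

We begin with the statement, which is the main theorem of \cite{K2}. The notation is explained in the rest of this section.

\begin{MT}
The two linear maps
\[
\Bspace \xrightarrow{\ \Upsilon\ } \Wspace \xrightarrow{\ \chi_\Wspace\ } \Wtilde
\xrightarrow{\ \pi\ } \What \xrightarrow{\ \BF\ } \WhatF \xrightarrow{\ \lambda\ } \Whatwedge
\]
and
\[
\Bspace \xrightarrow{\ \partial_\Omega\ } \Bspace \xrightarrow{\ \chi_\Bspace\ } \Aspace
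\xrightarrow{\ \phi_\Aspace\ } \Whatwedge
\]
coincide.
\end{MT}

A \emph{diagram} is a finite graph with vertices of degree 1, called \emph{legs}, and vertices of degree 3, each carrying a cyclic order of its half-edges. Every space above is spanned over $\mathbb{Q}$ by diagrams, modulo relations that include AS and IHX \cite{BN}. The AS relation says that reversing one cyclic order changes the sign. In particular, a diagram vanishes if an edge joins a vertex to itself. Except in $\Bspace$, the legs are ordered along a line.

The maps are given below by formulas on diagrams. That these formulas respect the relations is presupposed by the statement, and is checked in \cite{K1}. Our proof uses only the formulas.

\subsection{The averaging map $\chi_\Bspace:\Bspace\to\Aspace$.}
In $\Bspace$ there are no further relations. In $\Aspace$ there is the STU relation: a diagram, minus the same diagram with two adjacent legs transposed, equals the diagram in which those two legs merge at a new trivalent vertex into one leg. The map $\chi_\Bspace$ averages over all orderings of the legs.

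\subsection{The Wheeling map $\partial_\Omega:\Bspace\to\Bspace$.}
For diagrams $X$ and $v$ in $\Bspace$, each injection $\sigma$ from the legs of $X$ to the legs of $v$ gives a diagram $X\cup_\sigma v$, by gluing corresponding legs. Put $\partial_X(v)=\sum_\sigma X\cup_\sigma v$, and extend bilinearly.

The \emph{wheel} $\omega_k$ is a cycle of $k$ trivalent vertices with a leg attached to each. We fix a direction around the cycle and number the legs consecutively in that direction. The cyclic order at every vertex is (leg, incoming edge, outgoing edge). The \emph{Wheels power series} is
\begin{equation}\label{omega}
\Omega=\exp_\sqcup\Big(\sum_{k\geq 2}b_k\,\omega_k\Big),
\qquad\text{where}\qquad
\sum_{k\geq2}b_k\,a^k=\frac12\ln\frac{\sinh(a/2)}{a/2}.
\end{equation}
Only finitely many of its terms contribute to any $\partial_\Omega(v)$.

The Wheeling theorem, a diagrammatic form of the Duflo isomorphism, says that $\chi_\Bspace\circ\partial_\Omega$ takes disjoint union to juxtaposition. The conjecture is due to Bar-Natan, Garoufalidis, Rozansky and Thurston \cite{BGRT}, and a proof using the Kontsevich integral is due to Bar-Natan, Le and Thurston \cite{BLT}. Kricker's proof is modelled on the work of Alekseev and Meinrenken \cite{AM1,AM3}. The counterpart of the Main Theorem for quadratic Lie algebras is \cite[Theorem C]{AM3}.

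\subsection{The space $\Wspace$ and the map $\Upsilon:\Bspace\to\Wspace$.}
Diagrams in $\Wspace$ have $\bot$-legs, of grade 1, and $\bullet$-legs, of grade 2. Adjacent legs may be transposed, with a sign $-1$ if both are $\bot$-legs and with no sign otherwise.

To replace a leg by a \emph{fork} is to turn it into a trivalent vertex carrying two new adjacent $\bot$-legs. We call these the left and right \emph{prongs}. The cyclic order is the planar one, (old edge, left prong, right prong). The map $\Upsilon$ orders the legs arbitrarily and expands each of them by the rule
\[
\text{leg}\ \longmapsto\ (\bullet\text{-leg})-\tfrac12\,(\text{fork}).
\]

\subsection{The maps $\chi_\Wspace:\Wspace\to\Wtilde$ and $\pi:\Wtilde\to\What$.}
The space $\Wtilde$ has the same generators as $\Wspace$ and no relations among the legs. The graded averaging map $\chi_\Wspace$ averages over all reorderings of the legs, each taken with the sign of the permutation that it induces on the $\bot$-legs.

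The map $\pi$ is the quotient by three relations on adjacent legs. Two $\bullet$-legs satisfy STU, merging into a $\bullet$-leg. A $\bullet$-leg and a $\bot$-leg satisfy STU, merging into a $\bot$-leg. Two $\bot$-legs satisfy the \emph{Clifford relation}: the sum of their two orders equals the diagram in which they are glued to each other.

\subsection{Curvature legs and the change of basis $\BF:\What\to\WhatF$.}
Diagrams in $\WhatF$ have $\bot$-legs and \emph{curvature legs}, or F-legs. The F-legs satisfy STU among themselves and commute with the $\bot$-legs, and the $\bot$-legs satisfy the Clifford relation. The map $\BF$ expands every $\bullet$-leg by the rule
\[
\bullet\text{-leg}\ \longmapsto\ (\text{F-leg})+\tfrac12\,(\text{fork}).
\]

\subsection{The space $\Whatwedge$ and the maps $\lambda$ and $\phi_\Aspace$.}\label{lambdadef}
The space $\Whatwedge$ differs from $\WhatF$ only in that $\bot$-legs anticommute. The map $\phi_\Aspace$ declares all legs to be F-legs.

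A \emph{pairing} $\wp$ of a diagram $w$ in $\WhatF$ is a set, possibly empty, of disjoint unordered pairs of $\bot$-legs. Let $w_\wp$ be obtained by gluing the two legs of each pair and keeping the other legs in their order. Then
\[
\lambda(w)=\sum_\wp(-1)^{c(\wp)}\,2^{-|\wp|}\,w_\wp .
\]
Here $c(\wp)$ is the number of \emph{crossings}. A crossing is either two pairs that interlace along the line, or a pair together with an unpaired $\bot$-leg lying between its two members. (Modulo 2, this is the number of intersections of full lines in the drawings of \cite{K2}.)

\section{Outline of the proof}

Write $Q=\lambda\circ\BF\circ\pi\circ\chi_\Wspace\circ\Upsilon$. Before $\lambda$ is applied, each leg of the original diagram has become an F-leg, or an \emph{early} fork created by $\Upsilon$, or a \emph{late} fork created by $\BF$. Suppose that $\chi_\Wspace$ is carried out by giving the legs independent uniform positions in $(0,1)$. Then the two kinds of fork differ only as follows.
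\begin{center}
\medskip
\begin{tabular}{lcl}
 & coefficient & positions of the two prongs \\ \hline
early fork & $-1/2$ & independent \\
late fork & $+1/2$ & equal
\end{tabular}
\medskip
\end{center}
The idea is to add the two kinds together before computing anything.
\begin{itemize}
\item In Section \ref{express} this gives a formula for $Q(v)$ with one integral for each pairing of prongs.
\item In Section \ref{wheels} we see that early and late cancel at any fork with an unpaired prong. So the forks must close up into wheels.
\item In Section \ref{weight} we evaluate the integral belonging to a wheel.
\end{itemize}

The picture of wheels forming out of two generations of forks is Kricker's \cite[Section 2]{K2}. His proof treats the generations in turn. It develops a calculus of operator diagrams, passes twice to exponentials of connected diagrams, and enumerates six families of such diagrams. The terms with $\bot$-legs cancel only at the end, by an identity of power series. For Lie algebras, the corresponding calculation is a formula for exponentials in a Clifford algebra, obtained from a factorization in the spinor representation \cite[Theorem 2.1]{AM2}. None of this is needed here.

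The tools that we use in its place are known. Section \ref{express} is a form of Wick's theorem for time-ordered products of fermions. Integrals of the sawtooth function produce the $\hat A$-class in the work of Feigin, Felder and Shoikhet \cite{FFS}, and Grady and Gwilliam \cite{GG} evaluate wheel weights on a circle by Fourier modes. Closest in spirit is the work of Alekseev and Mn\"ev \cite{AMn}. They obtain the Duflo factor from a functional integral over odd fields of mean zero on a circle, and compare it with a Clifford algebra calculation. What the present paper adds is the observation that the difference between late and early forks is itself the projection onto functions of mean zero. This yields the diagrammatic identity directly, using only integrals over cubes.

\section{Expressing the composition as a sum of integrals}\label{express}

From now on, fix a diagram $v$ in $\Bspace$ and an ordering of its set of legs $\Legs$. Given $S\subset\Legs$, replace each $e\in S$ by a fork, with left prong $e'$ and right prong $e''$, and make the other legs F-legs. For any ordering $\ell$ of the prongs, let $\eps(\ell)$ be its sign relative to the ordering $e_1',e_1'',e_2',e_2'',\ldots$, where $e_1,e_2,\ldots$ are the elements of $S$. The order of the $e_j$ is immaterial, since exchanging two whole forks is an even permutation.

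A pairing that joins the two prongs of one fork gives zero by AS. \emph{We exclude such pairings throughout.} A \emph{listing} of a pairing $\wp$ is an ordering
\[
\ell=(p_1,q_1,\ldots,p_n,q_n,u_1,\ldots,u_m)
\]
of all the prongs such that the pairs of $\wp$ are the $\{p_j,q_j\}$. Define $D_\ell\in\Whatwedge$ by gluing these pairs, placing the unpaired prongs in the order $u_1,\ldots,u_m$, and averaging over the orderings of the F-legs. Give each prong $p$ a variable $x_p\in(0,1)$, and put
\[
G_\ell=\prod_{j=1}^n g(x_{q_j}-x_{p_j}),\qquad\text{where}\quad g(y)=\tfrac12\operatorname{sgn}(y).
\]
Finally, for a bounded Borel function of two variables, put
\begin{equation}\label{bracket}
\langle f\rangle=\int_0^1 f(x,x)\,dx-\int_0^1\!\!\int_0^1 f(x',x'')\,dx'\,dx''.
\end{equation}
For a function $f$ of all the $x_p$, let $\langle f\rangle_S$ be the number obtained by applying \eqref{bracket} in the variables $(x_{e'},x_{e''})$ for every $e\in S$. By Fubini's theorem this may be done in any order.

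\begin{thm}\label{expression}
We have $Q(v)=\sum_{S\subset\Legs}\sum_\wp T(S,\wp)$, where $\wp$ runs over the pairings of the prongs of $S$ and, for any listing $\ell$ of $\wp$,
\[
T(S,\wp)=2^{-|S|}\,\eps(\ell)\,\langle G_\ell\rangle_S\,D_\ell .
\]
\end{thm}

\begin{proof}
First, $\eps(\ell)G_\ell D_\ell$ does not depend on the listing. Exchanging $p_j$ with $q_j$ negates $\eps(\ell)$ and $G_\ell$. Exchanging two of the $u_j$ negates $\eps(\ell)$ and $D_\ell$. Exchanging two whole pairs changes nothing.

Now expand $\Upsilon$ and $\BF$. Consider the part of $Q(v)$ in which $S$ is the set of legs that become forks, and $E\subset S$ is the set that become early forks. It carries the coefficient $(-1)^{|E|}2^{-|S|}$. The legs averaged by $\chi_\Wspace$ are the early prongs and the $\bullet$-legs. Give them independent uniform positions in $(0,1)$ and order them by position. Ties have probability zero and all orderings are equally likely, so the average over orderings is the expectation over positions. When $\BF$ replaces a $\bullet$-leg, let the new F-leg, or both new prongs, inherit its position.

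Let $\tau$ be the resulting ordering of all the prongs. The sign supplied by $\chi_\Wspace$ is that of the permutation of the early prongs. It equals $\eps(\tau)$, because each late fork is an adjacent block $e',e''$ in both $\tau$ and the reference ordering, and deleting such a block does not change the sign. So after $\lambda$ is applied, a pairing $\wp$ occurs with the factor $\eps(\tau)(-1)^{c(\wp)}2^{-|\wp|}$.

Choose a listing $\ell$ that agrees with $\tau$ within each pair and on the unpaired prongs. Then $G_\ell=2^{-|\wp|}$. Let us count the inversions between $\ell$ and $\tau$. A pair and an unpaired prong contribute an odd number exactly when, in $\tau$, the prong lies between the members of the pair. Two pairs contribute an odd number exactly when they interlace. There are no other inversions. Hence $(-1)^{c(\wp)}=\eps(\tau)\eps(\ell)$, and
\[
\eps(\tau)\,(-1)^{c(\wp)}\,2^{-|\wp|}=\eps(\ell)\,G_\ell .
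\]

The F-legs commute with the prongs, and their positions are independent of those of the prongs. Integrating over these positions therefore just averages over the orderings of the F-legs, and leaves $\eps(\ell)G_\ell D_\ell$. By the first paragraph, we may now use one fixed listing for all positions of the prongs. The contribution of $(S,E,\wp)$ to $Q(v)$ is thus
\[
(-1)^{|E|}\,2^{-|S|}\,\eps(\ell)\Big(\int G_\ell\Big)D_\ell ,
\]
where $(x_{e'},x_{e''})$ is uniform on the square for $e\in E$, and uniform on the diagonal for $e\in S\setminus E$. The sum over $E\subset S$ of these signed integrals is the expansion of $\langle G_\ell\rangle_S$.
\end{proof}

\section{Computing the sum I: Only wheels remain}\label{wheels}

For $k\geq2$, take forks labelled $1,\ldots,k$, read the labels modulo $k$, and define
\[
I_k=\Big\langle\,\prod_{j=1}^k g\big(x_{(j+1)'}-x_{j''}\big)\Big\rangle_{\{1,\ldots,k\}} .
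\]
In this section we reduce the Main Theorem to the evaluation of these numbers.

\begin{thm}\label{onlywheels}
We have $Q=\phi_\Aspace\circ\chi_\Bspace\circ\partial_{\Omega'}$, where
\[
\Omega'=\exp_\sqcup\Big(-\sum_{k\geq2}\frac{I_k}{2k}\,\omega_k\Big).
\]
\end{thm}

The unwanted terms are removed by the following lemma.

\begin{lem}\label{missing}
If $f$ is independent of $x_p$ for some prong $p$ of $S$, then $\langle f\rangle_S=0$.
\end{lem}

\begin{proof}
Apply \eqref{bracket} first at the fork containing $p$. Its two integrals are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onlywheels}]
The variable of an unpaired prong does not occur in $G_\ell$. By Lemma \ref{missing}, we need only consider pairings that use every prong. Such a pairing links the forks into cycles, say $r$ of them, of lengths $k_1,\ldots,k_r\geq2$.

A \emph{marking} of $(S,\wp)$ is an ordering of the cycles together with a choice of one prong in each. There are $r!\prod_j 2k_j$ markings, so we may sum over marked pairings and divide each term by this number. Given a marking, walk around each cycle, starting by entering a fork through the marked prong and leaving through its other prong. Record
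\begin{enumerate}
\item the order in which the forks are visited, which is an injection $\sigma$ from the legs of $X=\omega_{k_1}\sqcup\cdots\sqcup\omega_{k_r}$ into $\Legs$, with image $S$;
\item the prong through which each fork is entered.
\end{enumerate}
Any such data come from exactly one marked pairing: in each cycle, pair the exit of every fork with the entrance of the next, and mark the first entrance.

The term $T(S,\wp)$ does not depend on (2). Indeed, interchange the symbols $e'$ and $e''$ in a listing $\ell$. This negates $\eps(\ell)$, and it negates $D_\ell$ by AS. It preserves $\langle G_\ell\rangle_S$, because \eqref{bracket} is unchanged when its two variables are interchanged. So the $2^{|S|}$ choices in (2) cancel the factor $2^{-|S|}$, and we may assume that every fork is entered through its left prong.

The cycles are then copies of the wheels $\omega_{k_j}$, with the correct cyclic orders, so $D_\ell=(\phi_\Aspace\circ\chi_\Bspace)(X\cup_\sigma v)$. List the pairs of a cycle that visits $e_1,\ldots,e_k$ as
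\[
e_1'',e_2',\ \ e_2'',e_3',\ \ \ldots,\ \ e_k'',e_1'.
\]
This is the sequence $e_1',e_1'',\ldots,e_k',e_k''$ of even length, shifted cyclically by one place. So the cycle contributes a factor $-1$ to $\eps(\ell)$. It contributes a factor $I_k$ to $\langle G_\ell\rangle_S$, since different cycles involve different forks. Theorem \ref{expression} now reads
\[
Q(v)=\sum_{r\geq0}\frac1{r!}\sum_{k_1,\ldots,k_r\geq2}\Big(\prod_{j=1}^r\frac{-I_{k_j}}{2k_j}\Big)
\sum_\sigma(\phi_\Aspace\circ\chi_\Bspace)(X\cup_\sigma v),
\]
and the right-hand side is $(\phi_\Aspace\circ\chi_\Bspace\circ\partial_{\Omega'})(v)$.
\end{proof}

\section{Computing the sum II: The weight of a wheel}\label{weight}

\begin{prop}\label{weights}
For every $k\geq2$, we have $-I_k/(2k)=b_k$.
\end{prop}

\begin{proof}
Let $h$ be the sawtooth function: it has period 1, with $h(0)=0$ and $h(y)=\frac12-y$ for $0<y<1$. It has mean zero, and integration by parts gives
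\[
\int_0^1h(y)\,e^{-2\pi i m y}\,dy=\frac1{2\pi i m}\qquad(m\in\mathbb{Z},\ m\neq0).
\]
For $x_p,x_q\in(0,1)$ we have
\[
g(x_q-x_p)=h(x_q-x_p)+x_q-x_p .
\]
Substitute this into one factor of the product defining $I_k$. No other factor contains $x_p$ or $x_q$. So the term coming from $x_q$ is independent of $x_p$, the term coming from $x_p$ is independent of $x_q$, and Lemma \ref{missing} kills both. Thus we may replace $g$ by $h$ in every factor, one at a time.

Now expand \eqref{bracket} at each fork. A term that takes the double integral at some fork $j$ vanishes, because $x_{j'}$ is then integrated on its own, it occurs in just one factor, and $h$ has mean zero. Only the term with every fork on the diagonal is left:
\[
I_k=\int_{(0,1)^k}\prod_{j=1}^k h(x_{j+1}-x_j)\,dx_1\cdots dx_k=h^{*k}(0)=\sum_{m\neq0}\frac1{(2\pi i m)^k}.
\]
Here $h^{*k}$ is the $k$-fold convolution on $\mathbb{R}/\mathbb{Z}$. For $k\geq2$ it is continuous and has absolutely summable Fourier coefficients, which justifies the last equality. In particular $I_k=0$ for odd $k$. For $|a|<2\pi$, Euler's product $\sinh z=z\prod_{m\geq1}\big(1+z^2/(\pi m)^2\big)$ gives
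\begin{align*}
-\sum_{k\geq2}\frac{I_k}{2k}\,a^k
&=\sum_{m\geq1}\sum_{n\geq1}\frac{(-1)^{n+1}}{2n}\Big(\frac{a}{2\pi m}\Big)^{2n}\\
&=\frac12\sum_{m\geq1}\ln\Big(1+\frac{a^2}{4\pi^2m^2}\Big)=\frac12\ln\frac{\sinh(a/2)}{a/2}.
\end{align*}
Compare coefficients with \eqref{omega}.
\end{proof}

For example, $I_2$ can be computed directly from its definition. Two late forks give $-\frac14$. Each of the two terms with one early and one late fork gives $\int_0^1(x-\frac12)^2\,dx=\frac1{12}$. Two early forks give $0$. So $I_2=-\frac1{12}$, and $\omega_2$ has its familiar coefficient $\frac1{48}$.

Proposition \ref{weights} says that $\Omega'=\Omega$. With Theorem \ref{onlywheels}, this proves the Main Theorem. \qed

\end{document}
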